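\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pr}{\partial}
\newcommand{\nb}{\nabla}
\newcommand{\vp}{\varphi}
\newcommand{\kk}{\kappa}
\newcommand{\Om}{\Omega}
\newcommand{\De}{\Delta}
\newcommand{\lsm}{\lesssim}
\newcommand{\half}{\tfrac12}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
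\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title{A short construction of H\"older continuous,\\ globally dissipative Euler flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Isett's theorem that H\"older continuous Euler flows obeying the local energy inequality can lose kinetic energy and are not determined by their initial data. We also recover nonuniqueness under the local energy equality and the $C^0$ density of wild data. The proof covers every dimension $d\ge3$ and every exponent below $1/7$, the range reached by De Lellis and Kwon. The families of solutions that it produces have infinite Hausdorff dimension in the energy space.

Each correction is a sum of Galilean boosts of explicit waves with constant coefficients, and the new errors are given by a pointwise algebraic formula. No mollification, flow map, nonlocal inverse of the divergence or commutator estimate is used.
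\end{abstract}

\section{Introduction}
Let $I$ be an interval and let $\T^d=\R^d/\Z^d$ with $d\ge3$. This paper concerns continuous pairs $(v,p)$ on $I\times\T^d$ that solve the incompressible Euler equations
\begin{equation}\label{eq:euler}
\pr_tv+\dv(v\otimes v)+\nb p=0,\qquad \dv v=0
\end{equation}
in the sense of distributions. The \emph{dissipation} of such a weak solution is the distribution $\mu$ defined by
\begin{equation}\label{eq:balance}
\pr_t\big(\half|v|^2\big)+\dv\big[\big(\half|v|^2+p\big)v\big]=-\mu .
\end{equation}
The condition $\mu\ge0$ is the \emph{local energy inequality}, and a solution that obeys it is called \emph{globally dissipative}. The condition $\mu=0$, which holds for classical solutions, is the \emph{local energy equality}.

Isett \cite{Is} proved that for $\alpha<1/15$ there are globally dissipative solutions of class $C^\alpha_{t,x}$ with $\mu\ne0$, and that uniqueness fails in this class even when $\mu=0$. Our purpose is to give an elementary proof of these results in their strongest form. The statements are Theorems~\ref{thm:dissip}--\ref{thm:dense} below.

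\subsection{Motivation}
The local energy inequality is inherited by strong $L^3$ limits of suitable Navier--Stokes solutions as the viscosity vanishes \cite{DR}. It is also the analogue of the entropy condition that selects a unique solution of Burgers' equation, so it is a natural candidate for a selection principle. Since $\mu=0$ whenever the H\"older exponent exceeds $1/3$ \cite{CET,DR}, only rough solutions can dissipate. The strong Onsager conjecture, as formulated in \cite{Is}, asks for a solution of class $L^\infty_tC_x^{1/3}$ with $\mu\ge0$ and $\mu\neq0$. The constructions known in the H\"older scale are long, and it seems useful to know how little is needed to reach the present exponent.

\subsection{Earlier results and the source of their difficulty}
Bounded, nonunique, globally dissipative solutions were found by De Lellis and Sz\'ekelyhidi \cite{DS10} by the convex integration method of \cite{DS09}. Their construction of continuous solutions \cite{DS13} led to the proof of Onsager's conjecture \cite{IsOns,BDSV}, but those works do not control the sign of $\mu$. Isett \cite{Is} obtained this control by adding a relaxed energy balance to the Euler--Reynolds system and canceling the error in the energy flux with cubic interactions of waves. De Lellis and Kwon \cite{DK} then reached every $\alpha<1/7$ on $[0,T]\times\T^3$, using the Mikado flows of Daneri and Sz\'ekelyhidi \cite{DaS}. Their theorems give strict dissipation and infinitely many solutions with the same data; they do not address compact support, Hausdorff dimension or density. To our knowledge $1/7$ is still the best H\"older exponent (see the introduction of \cite{MQ} for a recent account). In $L^3$-based Besov spaces, Giri, Kwon and Novack \cite{GKN} reached every exponent below $1/3$ by an intermittent scheme.

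The waves in \cite{Is} and \cite{DK} have variable amplitudes and are carried by the flow of a regularized velocity. The previous errors are mollified in space and along that flow, and the new errors are found by solving divergence equations. The advective derivative has to be commuted through each of these operations, and the resulting estimates account for much of the length of both proofs.

\subsection{Main results and ideas of the proof}
In the following three theorems, $d\ge3$ and $0\le\alpha<1/7$.

\begin{thm}\label{thm:dissip}
There is a uniformly bounded family $(v_\beta,p_\beta)_{\beta\in2^\N}$ of weak solutions of \eqref{eq:euler} of class $C^\alpha_{t,x}([0,\infty)\times\T^d)$ with the following properties.
\begin{enumerate}
\item The solutions coincide for $t\le1$.
\item The map $\beta\mapsto v_\beta$ is a homeomorphism from the Cantor set $2^\N$ onto its image in $C^\alpha_{t,x}$, and this image has infinite Hausdorff dimension in $C_tL^2_x$.
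\item The solutions vanish for $t\ge3$. They all have the same dissipation, which is a continuous function $\mu(t)\ge0$ that is positive on a nonempty open interval.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:equal}
There is a uniformly bounded family of weak solutions of class $C^\alpha_{t,x}(\R\times\T^d)$ that has properties 1 and 2 above and satisfies the local energy equality.
\end{thm}

\begin{thm}\label{thm:dense}
Every continuous, divergence free vector field on $\T^d$ is a uniform limit of data $v_0$ with the following property. On some open interval $I\ni0$ there are uncountably many weak solutions of class $C^\alpha_{t,x}(I\times\T^d)$ that equal $v_0$ at time $0$ and satisfy the local energy equality.
\end{thm}

These statements contain Theorems 1, 2, 4, 5, 6 and 8 of \cite{Is}. The dimension is shown there to be positive, and it is suggested that it could be made infinite. The only nonelementary result that we quote is local existence of smooth Euler flows, which is needed for Theorem~\ref{thm:dense} alone.

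To describe one step of the iteration, suppose that the errors call for a correction of amplitude $a$ and vary on the length scale $\Xi^{-1}$. For a large number $n$, we cover space-time by cells of width $\ell\sim(n\Xi)^{-1}$ and duration $\ell/a$, each moving along a straight line. In each cell we replace \emph{all} the given fields by their values at one point, and we insert straight Mikado tubes of period $\ell/n$ that move rigidly with the cell. Three observations make this work.
\begin{itemize}
\item The conservation laws of mass, momentum and energy form a linear, Galilean invariant system with constant coefficients. Explicit potentials complete each tube to a compactly supported, exact solution of this system. No divergence equation is then left to solve, and since only point values of the old fields enter the waves, no derivative is lost.
\item During the life of a cell, neighboring tubes drift relative to each other by a small fraction of a period. A union bound therefore lets us position the tubes one at a time without collisions.
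\item There is a cutoff whose squares and cubes both form partitions of unity, up to constant factors. Constant amplitudes thus suffice to cancel the quadratic and the cubic errors together.
\end{itemize}
All errors shrink by a factor of order $n=N^3$. As the error in the energy flux is cubic, the next amplitude is of order $a/N$. The velocity gradient grows by $n^2=N^6$, so $\Xi$ grows by $N^7$. This gives the exponent $1/7$.

Much of the framework is borrowed. The relaxed system, the nonincreasing energy increment, the branching argument with coin-tossing measure, and the derivation of density from an approximation theorem are from \cite{Is}. Inductive bounds on advective derivatives go back to \cite{IsBook}. Mikado flows with nonzero third moment, placed in space-time cells of these proportions and separated by a choice of shifts, are the main idea of \cite{DK}, which is the work closest to ours. Localized solutions of the linear system built from potentials are the basic tool of the $L^\infty$ theory \cite{DS09}; Gebhard and Kolumb\'an \cite{GK} included the energy law in that system, for bounded planar flows. Waves traveling at constant approximations of the velocity appear in \cite{DS13}, and small moving cells with exponentially growing frequencies appear in \cite{IO}. What we add is that the constant coefficient method of the $L^\infty$ theory, applied in the rest frame of each cell, already attains the exponent $1/7$.

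\subsection{Outline and notation}
Section~\ref{sec:flows} introduces the approximate solutions. The Main Lemma is stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proof}. Section~\ref{sec:thms} iterates it and deduces the theorems.

We write $|\cdot|$ for the Euclidean norm of a vector or tensor, $|\cdot|_\infty$ for the maximum norm on $\R^d$, and $\av{g}$ for the spatial mean of a periodic function. Fields on a torus are regarded as periodic fields on $\R^d$. The operators $\nb$, $\dv$ and $\De$ act in space. The space $C^\alpha_{t,x}$ consists of bounded, uniformly H\"older functions, and $C_tL^2_x$ carries the norm $\sup_t\|\cdot\|_{L^2}$. The notation $A\lsm B$ means that $A$ is at most $B$ times a constant depending only on $d$.

\section{Dissipative Euler--Reynolds flows and their fluxes}\label{sec:flows}
The following notion is that of \cite{Is}, with the signs of the errors reversed.

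\begin{defn}
A \textbf{dissipative Euler--Reynolds flow}, or simply a \textbf{flow}, on $I\times\T^d$ is a tuple $U=(v,p,R,\kk,\vp)$ of $C^1$ fields, where $v,\vp$ are vectors, $p,\kk$ are scalars and $R$ is a symmetric matrix, such that with $S=p\,\Id+R$,
\begin{equation}\label{eq:ER}
\begin{gathered}
\dv v=0,\qquad \pr_tv+\dv(v\otimes v+S)=0,\\
\pr_t\big(\half|v|^2+\kk\big)+\dv\big[\big(\half|v|^2+\kk\big)v+Sv+\vp\big]=-\mu
\end{gathered}
\end{equation}
for some function $\mu\ge0$. We call $\mu$ the \textbf{dissipation} and $R,\kk,\vp$ the \textbf{errors}.
\end{defn}

When the errors vanish, \eqref{eq:ER} reduces to \eqref{eq:euler}--\eqref{eq:balance}. Give the fields the weights $[v]=1$, $[p]=[R]=[\kk]=2$ and $[\vp]=3$, and put $D_t=\pr_t+v\cdot\nb$.

\begin{defn}
Let $\Xi,a>0$. A flow has \textbf{levels} $(\Xi,a)$ if, everywhere on $I\times\T^d$,
\begin{align*}
|F|&\le a^{[F]} &&\text{for }F\in\{R,\kk,\vp\},\\
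|\nb F|\le\Xi a^{[F]},\qquad |D_tF|&\le\Xi a^{[F]+1} &&\text{for }F\in\{v,p,R,\kk,\vp\}.
\end{align*}
\end{defn}

These bounds persist if $\Xi$ or $a$ is increased. They imply that $v$ is bounded, because $\av{v}$ is constant in time.

For quadruples $Z=(w,T,E,Q)$ consisting of a vector, a symmetric matrix, a scalar and a vector, consider the linear system
\begin{equation}\label{eq:linear}
\dv w=0,\qquad \pr_tw+\dv T=0,\qquad \pr_tE+\dv Q=-\mu .
\end{equation}
We call it \emph{homogeneous} if $\mu=0$. Equations \eqref{eq:ER} say exactly that \eqref{eq:linear} is solved by
\[
\FF(v,S,\kk,\vp):=\Big(v,\ \ v\otimes v+S,\ \ \half|v|^2+\kk,\ \ \big(\half|v|^2+\kk\big)v+Sv+\vp\Big).
\]
We abbreviate $\FF(v)=\FF(v,0,0,0)$. A Galilean boost by $u\in\R^d$ acts on quadruples by the linear map
\[
G_uZ:=\Big(w,\ \ T+u\otimes w+w\otimes u,\ \ E+u\cdot w,\ \ Q+Tu+(E+u\cdot w)u+\half|u|^2w\Big).
\]

\begin{lem}\label{lem:galilei}
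If $Z$ solves the homogeneous system and $u$ is constant, then so does $G_uZ(t,x-tu)$. Moreover, the following algebraic identities hold:
\begin{equation}\label{eq:group}
G_uG_{u'}=G_{u+u'},\qquad \FF(v+w,S,\kk,\vp)=\FF(v)+G_v\FF(w,S,\kk,\vp).
\end{equation}
\end{lem}
\begin{proof}
The substitution replaces $\pr_t$ by $\pr_t-u\cdot\nb$. In the second equation of \eqref{eq:linear} the extra term is canceled by $\dv(u\otimes w+w\otimes u)=u\cdot\nb w$. In the third it is canceled by $\dv[(E+u\cdot w)u]$, and what remains is $(\pr_tE+\dv Q)+u\cdot(\pr_tw+\dv T)=0$. The identities \eqref{eq:group} follow by expanding $|u+u'|^2$ and $|v+w|^2$.
\end{proof}

\section{The Main Lemma}\label{sec:main}
One step of the iteration offers two corrections near each time. The set $B$ below records the times at which the second one is used.

\begin{lem}[Main Lemma]\label{lem:main}
There are constants $C,K\ge2$, depending only on $d\ge3$, with the following property. Fix an interval $I$ and numbers $\Xi\ge1$, $a>0$, $N\ge C$, $t_*\in\R$, and put $\tau=(\Xi a)^{-1}$. Fix a smooth nonincreasing function $\chi\colon\R\to[0,1]$ with $|\chi'|\le1/\tau$.

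Then to every set $B\subseteq(t_*,\infty)$, and every flow $U$ on $I\times\T^d$ with levels $(\Xi,a)$ whose errors vanish wherever $\chi(t)<1$, one can assign a flow $U^B$ on $I\times\T^d$ so that the following hold.
\begin{enumerate}
\item[(a)] $U^B$ has levels $(CN^7\Xi,\,Ca/N)$. If $U$ has dissipation $\mu$, then $U^B$ has dissipation $\mu-Ka^2\chi'$.
\item[(b)] $|v^B-v|\le Ca$ and $|p^B-p|\le Ca^2$.
\item[(c)] If $\chi(t-\tau)=0$, then $U^B=U$ at time $t$.
\item[(d)] The restriction of $U^B$ to $\{t\le t_*-\tau\}$ is independent of $B$, and depends on $U$ only through its restriction to $\{t\le t_*\}$.
\item[(e)] If $t\in I$, $\chi(t)=1$ and $[t-\tau,t+\tau]\subseteq B\setminus B'$, then $\|v^B(t)-v^{B'}(t)\|_{L^2}\ge a$.
\end{enumerate}
\end{lem}

\section{Proof of the Main Lemma}\label{sec:proof}

\subsection{The cutoff, the profiles and the choice of units}\label{sec:units}
We begin with some objects that depend only on $d$.

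Let $h\colon\R\to\R$ be smooth, with $h(s+1)=h(s)+1$ and $h=0$ near $0$. Put $\vartheta(s)=1+\cos(\pi h(s)/2)$ for $|s|\le2$ and $\vartheta(s)=0$ otherwise. This function vanishes near $\pm2$, so it is smooth. Its values at the four points of $(s+\Z)\cap[-2,2)$ are $1\pm\cos\omega$ and $1\pm\sin\omega$ for some $\omega$. Hence
\begin{equation}\label{eq:theta}
\sum_{k\in\Z}\vartheta(s-k)^2=6,\qquad \sum_{k\in\Z}\vartheta(s-k)^3=10 .
\end{equation}
Set $\theta(t,x)=\vartheta(t)\vartheta(x_1)\cdots\vartheta(x_d)$, $\gamma_2=6^{d+1}$ and $\gamma_3=10^{d+1}$.

Let $\DD$ be the set of the $d^2$ vectors $e_i$ and $e_i\pm e_{i'}$, $i<i'$. For $f,f'\in\DD$, the image $\Pi_{ff'}$ of $\R f+\R f'$ in $\T^d$ is a closed subtorus of dimension at most $2$. It has measure zero, and this is our only use of $d\ge3$. We may therefore fix $r\in(0,1]$ such that
\begin{equation}\label{eq:r}
\big|\{y\in\T^d:\dist(y,\Pi_{ff'})\le3r\}\big|<1/M\quad\text{for all }f,f'\in\DD,\qquad M:=4d^2\cdot9\cdot11^d .
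\end{equation}
For each $f\in\DD$ fix a Mikado profile $\psi_f\in C^\infty(\T^d)$, supported within distance $r$ of the circle $\Pi_{ff}$, with
\[
f\cdot\nb\psi_f=0,\qquad\av{\psi_f}=0,\qquad\av{\psi_f^3}>0 .
\]
For example, take $2g-g(\cdot+y)-g(\cdot-y)$, where $y\perp f$ is small and nonzero, and $g\ge0$ is a bump function of the distance to $\Pi_{ff}$, so narrow that the three terms have disjoint supports.

Now let the data of the Main Lemma be given, and put
\[
n=N^3,\qquad C_0=8+4\sqrt d,\qquad \eta=\frac{r}{8C_0n},\qquad L=\lceil\Xi/\eta\rceil,
\]
so that $5\le L\lsm n\Xi$. Replace each field $F$ by $a^{-[F]}F(t/(aL),x/L)$ and $\mu$ by $(a^3L)^{-1}\mu(t/(aL),x/L)$, and rescale time in $I,\chi,t_*,\tau,B$ in the same way. This preserves \eqref{eq:ER}. Until the end of Section~\ref{sec:proof} we use these units, in which
\[
U\text{ is $L\Z^d$-periodic and has levels }(\eta,1),\qquad|\chi'|\le\eta,\qquad\tau\ge4 .
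\]

\subsection{The energy increment and the coefficients}
A sum of waves produces a nonnegative stress whose trace is twice its energy. To bring the errors into this form, define
\begin{equation}\label{eq:prepare}
\tilde\kk=\kk+K\chi(t),\qquad\tilde R=R+\frac{2\tilde\kk-\tr R}{d}\,\Id,\qquad\bar p=p-\frac{2\tilde\kk-\tr R}{d}.
\end{equation}
Then $\tr\tilde R=2\tilde\kk$ and $S=\bar p\,\Id+\tilde R$. Since $\dv(\chi v)=0$, the quadruple $\FF(v,S,\tilde\kk,\vp)$ solves \eqref{eq:linear} with dissipation $\mu-K\chi'$.

\begin{prop}\label{prop:coeff}
If $K\ge2$ is large enough depending on $d$, then for each value taken by $(\tilde R,\vp)$ there are vectors $b_{f,\pm}\in\R f$, $f\in\DD$, with $|b_{f,\pm}|\lsm K^{1/2}$ and
\begin{equation}\label{eq:moments}
\gamma_2\sum_{f,\pm}\av{\psi_f^2}\,b_{f,\pm}\otimes b_{f,\pm}=\tilde R,\qquad
\gamma_3\sum_{f,\pm}\av{\psi_f^3}\,\half|b_{f,\pm}|^2\,b_{f,\pm}=\vp .
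\end{equation}
\end{prop}
\begin{proof}
We have $\tilde R=\sum_f\rho_f\,f\otimes f$ and $\vp=\sum_f\zeta_ff$, where
\[
\rho_{e_i\pm e_{i'}}=\max(\pm\tilde R_{ii'},0),\qquad \rho_{e_i}=\tilde R_{ii}-\sum_{i'\ne i}|\tilde R_{ii'}|,\qquad\zeta_{e_i\pm e_{i'}}=0,\qquad\zeta_{e_i}=\vp\cdot e_i .
\]
Writing $b_{f,\pm}=c_\pm f$, it suffices to solve, for each $f$,
\[
c_+^2+c_-^2=\frac{\rho_f}{\gamma_2\av{\psi_f^2}},\qquad c_+^3+c_-^3=\frac{2\zeta_f}{\gamma_3\av{\psi_f^3}|f|^2}.
\]
On the circle $c_+^2+c_-^2=c^2$ with $c\ge0$, the function $c_+^3+c_-^3$ takes every value in $[-c^3,c^3]$. So there is a solution whenever $\rho_f\ge0$ and $\zeta_f=0$. This covers $f=e_i\pm e_{i'}$. It also covers all $f$ at points where $\chi<1$, since there $\tilde R=(2K\chi/d)\Id$ and $\vp=0$. Where $\chi=1$ we have $|\tilde R-(2K/d)\Id|\le3$, so $\rho_{e_i}\ge2K/d-3d$ while $|\zeta_{e_i}|\le1$, and there is a solution if $K$ is large. The bound on $b_{f,\pm}$ follows from $\rho_f\lsm K$.
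\end{proof}

We fix such a $K$, and we fix one solution $b_{f,\pm}(\tilde R,\vp)$ for each value of the arguments. No regularity of this choice is needed. Note that $b_{f,\pm}=0$ where $\chi=0$, because $\tilde R=0$ there.

\subsection{A wave at rest}
\begin{prop}\label{prop:wave}
Let $f\in\DD$, $y\in\T^d$ and $b\in\R f$ with $|b|\lsm1$. There is a smooth solution $Z=(w,T,E,Q)$ of the homogeneous system \eqref{eq:linear} on $\R\times\R^d$, supported in $\supp\theta$, such that
\begin{equation}\label{eq:wave}
Z=\FF\big(\theta\,\psi_f(nx-y)\,b\big)-\Big(0,\ \ \theta^2\av{\psi_f^2}\,b\otimes b,\ \ \theta^2\av{\psi_f^2}\half|b|^2,\ \ \theta^3\av{\psi_f^3}\half|b|^2b\Big)+Z'
\end{equation}
with $|Z'|\lsm1/n$ and $|\nb_{t,x}Z'|\lsm1$. Moreover $\int E\,dx=0$ at every time, and $Z=0$ if $b=0$.
\end{prop}
\begin{proof}
Write $\pr_b=b\cdot\nb$, and for a scalar function $P$ put
\begin{align*}
V[P]&=(\De P)\,b-\nb\pr_bP,\\
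H[P]&=b\otimes\nb P+\nb P\otimes b-2(\pr_bP)\,\Id,\\
A[P]&=(\De P)\,b\otimes b-b\otimes\nb\pr_bP-\nb\pr_bP\otimes b+(\pr_b^2P)\,\Id .
\end{align*}
Direct differentiation gives $\dv V[P]=0$, $\dv H[P]=V[P]$ and $\dv A[P]=0$. Hence, for any $P_1,P_2,P_3$, the homogeneous system is solved by
\[
w=V[P_1],\quad T=A[P_2]-\pr_tH[P_1],\quad E=\half|b|^2\De P_2,\quad Q=\half|b|^2\big(V[P_3]-\pr_t\nb P_2\big).
\]
For $l=1,2,3$ let $\Psi_l\in C^\infty(\T^d)$ be the mean zero solution of $\De\Psi_l=\psi_f^l-\av{\psi_f^l}$. Then $f\cdot\nb\Psi_l$ is harmonic with mean zero, so it vanishes. Take $P_l=n^{-2}\theta^l\,\Psi_l(nx-y)$.

Every entry of $Z$ is a combination of second derivatives of the $P_l$. The terms in which at most one derivative falls on $\Psi_l(nx-y)$ obey the bounds stated for $Z'$. Since $\pr_t$ and $\pr_b$ annihilate $\Psi_l(nx-y)$, the only other terms come from $\De P_l$, which contributes $\theta^l\,(\psi_f^l(nx-y)-\av{\psi_f^l})$. This gives \eqref{eq:wave}. The last two assertions are clear from the formulas.
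\end{proof}

\subsection{Freezing the fields on moving cells}
For each $k\in\Z$ such that $[k-2,k+2]$ meets $I$, fix a time $s_k\in I\cap[k-2,k+2]$. For $j=(k,m)$ with such a $k$ and with $m\in\Z^d$, write $F_j=F(s_k,m)$ for the frozen value of a field $F$, and set
\begin{gather*}
X_j(t,x)=x-m-(t-s_k)v_j,\qquad\theta_j=\theta(t-k,X_j),\\
\Om_j=\{(t,x)\in I\times\R^d:\ |t-k|\le2,\ |X_j|_\infty\le2\}.
\end{gather*}
The cells $\Om_j$ form a locally finite family, and $\theta_j$ is supported in $\Om_j$.

\begin{prop}\label{prop:cells}
\begin{enumerate}
\item[(i)] On $\Om_j$ we have $|F-F_j|\le C_0\eta$ for $F\in\{v,p,R,\kk,\vp,\chi\}$.
\item[(ii)] Each cell meets at most $9\cdot11^d$ cells, itself included.
\item[(iii)] On $I\times\R^d$ we have $\big|\sum_j\theta_j^l-\gamma_l\big|\lsm1/n$ for $l=2,3$.
\end{enumerate}
\end{prop}
\begin{proof}
For $z=(s,y)\in I\times\R^d$ let
\[
\Om(z)=\{(t,x)\in I\times\R^d:\ |t-s|\le4,\ |x-y-(t-s)v(z)|_\infty\le2\},\qquad\omega=\sup_{\Om(z)}|v-v(z)|<\infty .
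\]
Any point of $\Om(z)$ is reached from $z$ by moving in the direction $(1,v(z))$ and then at fixed time. On the first segment the derivative of $F$ is $D_tF+(v(z)-v)\cdot\nb F$. Thus $|F-F(z)|\le4\eta(1+\omega)+2\sqrt d\,\eta$ on $\Om(z)$. Taking $F=v$ and using $4\eta\le1/2$, we find $\omega\le C_0\eta\le1$. It follows that
\begin{equation}\label{eq:freeze}
|F-F(z)|\le C_0\eta\quad\text{on }\Om(z).
\end{equation}
This proves (i), since $\Om_j\subseteq\Om(s_k,m)$.

If $(t,x)\in\Om_j\cap\Om_{j'}$ with $j'=(k',m')$, then $|k-k'|\le4$ and $|v_j-v_{j'}|\le2C_0\eta$. The vector
\[
m'-m-(s_{k'}-s_k)v_j=X_j-X_{j'}+(t-s_{k'})(v_j-v_{j'})
\]
has maximum norm at most $4+8C_0\eta\le5$. Given $j$, this leaves at most $9$ values of $k'$, and at most $11^d$ values of $m'$ for each of them. This proves (ii).

For (iii), fix $(t,x)$ and $k$ with $|t-k|\le2$, and put $Y=x-(t-s_k)v(t,x)$. If $\theta_j(t,x)\neq0$, then $(t,x)\in\Om(s_k,m)$. If $\theta(t-k,Y-m)\ne0$, then $(s_k,m)\in\Om(t,x)$. In both cases \eqref{eq:freeze} gives
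\[
|X_j-(Y-m)|=|t-s_k|\,|v(t,x)-v_j|\le4C_0\eta ,
\]
and only boundedly many $m$ are involved. So, up to an error $\lsm\eta$, the sum $\sum_m\theta_j^l$ equals $\sum_m\theta(t-k,Y-m)^l$. By \eqref{eq:theta} the latter does not depend on $Y$, and its sum over $k$ is $\gamma_l$.
\end{proof}

\subsection{Keeping the waves apart}
The waves are indexed by $J=(j,f,\pm)$ and have the constant amplitudes $b_J=b_{f,\pm}(\tilde R_j,\vp_j)$. We reserve two positions $y_{J,0},y_{J,1}\in\T^d$ for each of them, and put
\[
\mathring w_{J,\sigma}=\theta_j\,\psi_f(nX_j-y_{J,\sigma})\,b_J,\qquad\sigma\in\{0,1\}.
\]

\begin{prop}\label{prop:shifts}
The shifts $y_{J,\sigma}$ can be chosen $L\Z^d$-periodically in $m$ so that at each point of $I\times\R^d$ at most one of the fields $\mathring w_{J,\sigma}$ is nonzero. The shifts with $s_k\le t_*$ can be taken to depend on $U$ only through its restriction to $\{t\le t_*\}$.
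\end{prop}
\begin{proof}
Consider two of these fields, with directions $f,f'$ and shifts $y,y'$, whose cells $\Om_j$ and $\Om_{j'}$ meet. The difference $n(X_j-X_{j'})$ is an affine function of $t$ alone, and its slope has length $n|v_j-v_{j'}|\le2C_0n\eta=r/4$. On $\Om_j$ it therefore stays within $r$ of its value $\xi$ at $t=k$. If both fields are nonzero at some point, then $nX_j-y$ and $nX_{j'}-y'$ lie within $r$ of $\Pi_{ff}$ and $\Pi_{f'f'}$ respectively. Subtracting, we obtain
\[
\dist(\xi-y+y',\Pi_{ff'})\le3r .
\]
For given $y'$, this holds only on a closed set of $y\in\T^d$ of measure less than $1/M$, by \eqref{eq:r}.

Now choose the shifts one after another, giving the same shift at once to all $L\Z^d$-translates of an index. The cells of these translates are disjoint, because they have the same velocity and $L\ge5$. By periodicity it is enough to avoid collisions for one of them. Each cell carries $4d^2$ fields, so by Proposition~\ref{prop:cells}(ii) at most $M$ earlier choices impose a restriction. A nonempty open set of shifts remains, and we take the first point of a fixed dense sequence that lies in it.

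To obtain the last assertion, run through all indices with $s_k\le t_*$ in a fixed order, and only then through the others.
\end{proof}

\subsection{The new flow}
Given $B$, we use for each $J$ the position $\sigma=1$ if $s_k\in B$ and the position $\sigma=0$ otherwise, and we drop $\sigma$ from the notation. Let $(w_J,T_J,E_J,Q_J)$ be the wave of Proposition~\ref{prop:wave} with parameters $f,y_J,b_J$, evaluated at $(t-k,X_j(t,x))$. Put
\[
Z_J=(w_J,\ T_J,\ E_J,\ Q_J+\bar p_jw_J),\qquad W=\sum_Jw_J,\qquad\mathring W=\sum_J\mathring w_J .
\]
The term $\bar p_jw_J$ is divergence free, so each $G_{v_j}Z_J$ solves the homogeneous system by Lemma~\ref{lem:galilei}. We define $U^B=(v+W,\bar p,\bar R,\bar\kk,\bar\vp)$ by
\begin{equation}\label{eq:new}
\FF(v+W,\ \bar p\,\Id+\bar R,\ \bar\kk,\ \bar\vp)=\FF(v,S,\tilde\kk,\vp)+\sum_JG_{v_j}Z_J .
\end{equation}
The first components of the two sides agree. The other three determine $\bar R$, $\bar\kk$ and $\bar\vp$ in turn as periodic $C^1$ fields, with $\bar R$ symmetric. The right side solves \eqref{eq:linear}, so $U^B$ is a flow with dissipation $\mu-K\chi'\ge0$.

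At each point, subtract $\FF(v)$ from \eqref{eq:new} and apply $G_{-v}$. By \eqref{eq:group} the result is
\begin{equation}\label{eq:comoving}
\FF(W,\ \bar p\,\Id+\bar R,\ \bar\kk,\ \bar\vp)=(0,\ \bar p\,\Id+\tilde R,\ \tilde\kk,\ \vp)+\sum_JG_{v_j-v}Z_J .
\end{equation}

\subsection{Estimating the new errors}
We write $F=\OO(\delta)$ on a set if
\[
|F|+n^{-1}\big(|\nb F|+|D_tF|\big)\lsm\delta
\]
there, where $D_t=\pr_t+v\cdot\nb$ refers to the old velocity. By the product rule, $\OO(\delta)\OO(\delta')=\OO(\delta\delta')$. By Proposition~\ref{prop:cells}(ii), bounds of this kind for terms supported in the cells can be summed over $j$ or $J$.

The fields $\tilde R,\tilde\kk,\vp$ are $\OO(1)$. From Proposition~\ref{prop:cells}(i), the definition \eqref{eq:prepare} and the levels of $U$,
\begin{equation}\label{eq:O1}
F-F_j=\OO(1/n)\quad\text{on }\Om_j,\qquad F\in\{v,\bar p,\tilde R,\tilde\kk,\vp\}.
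\end{equation}
On $\Om_j$ we have $\nb X_j=\Id$ and $|D_tX_j|=|v-v_j|\le1$. By the chain rule, $\mathring w_J,w_J,T_J,E_J$ are $\OO(1)$, and the remainder $Z'(t-k,X_j)$ in \eqref{eq:wave} is $\OO(1/n)$. In particular $W=\OO(1)$ and $W-\mathring W=\OO(1/n)$. Also $|\nb\theta_j|+|D_t\theta_j|\lsm1$, so Proposition~\ref{prop:cells}(iii) gives
\begin{equation}\label{eq:O2}
\sum_j\theta_j^l=\gamma_l+\OO(1/n),\qquad l=2,3.
\end{equation}

Proposition~\ref{prop:shifts} implies that $\sum_J\FF(\mathring w_J)=\FF(\mathring W)$. We sum \eqref{eq:wave} over $J$, using first \eqref{eq:moments} together with $\tr\tilde R_j=2\tilde\kk_j$, and then \eqref{eq:O1}--\eqref{eq:O2}:
\begin{equation}\label{eq:cancel}
\begin{split}
\sum_J(w_J,T_J,E_J,Q_J)&=\FF(\mathring W)-\sum_j\Big(0,\ \frac{\theta_j^2}{\gamma_2}\tilde R_j,\ \frac{\theta_j^2}{\gamma_2}\tilde\kk_j,\ \frac{\theta_j^3}{\gamma_3}\vp_j\Big)+\OO(1/n)\\
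&=\FF(W)-(0,\tilde R,\tilde\kk,\vp)+\OO(1/n).
\end{split}
\end{equation}
Every term of $G_{v_j-v}Z_J-Z_J$ is one of $w_J,T_J,E_J$ multiplied by one or two factors of $v_j-v$. Hence \eqref{eq:O1} gives
\[
G_{v_j-v}Z_J=(w_J,\ T_J,\ E_J,\ Q_J+\bar p\,w_J)+\OO(1/n).
\]
By \eqref{eq:cancel}, the right side of \eqref{eq:comoving} is therefore $\FF(W)+(0,\bar p\,\Id,0,\bar pW)+\OO(1/n)$. The left side is exactly
\[
\FF(W)+(0,\ \bar p\,\Id,\ 0,\ \bar pW)+(0,\ \bar R,\ \bar\kk,\ \bar\kk W+\bar RW+\bar\vp).
\]
Comparing the two and recalling that $W=\OO(1)$, we conclude that
\begin{equation}\label{eq:errors}
\bar R,\ \bar\kk,\ \bar\vp=\OO(1/n).
\end{equation}

\subsection{Checking the conclusions}
(a) The new advective derivative is $\bar D_t=D_t+W\cdot\nb$, and $|W|\lsm1$. From \eqref{eq:errors}, \eqref{eq:prepare} and $n=N^3$ we get
\[
|\bar R|+|\bar\kk|+|\bar\vp|\lsm N^{-3},\qquad|\nb F|+|\bar D_tF|\lsm1\quad\text{for }F\in\{\bar p,\bar R,\bar\kk,\bar\vp\}.
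\]
For the velocity, $|\nb(v+W)|\lsm N^3$, and the momentum equation gives $|\bar D_t(v+W)|=|\nb\bar p+\dv\bar R|\lsm1$. The quantity $N^4(C/N)^l$ equals $CN^3$ for $l=1$ and is at least $C$ for $l=2,3,4$. So $U^B$ has levels $(N^4,C/N)$ once $C$ is large. In the original units the levels are $(N^4L,Ca/N)$, where $N^4L\lsm N^7\Xi$, and the dissipation is $\mu-Ka^2\chi'$.

(b) This is the rescaled form of $|W|\lsm1$ and $|\bar p-p|\lsm1$.

(c) The cells present at time $t$ satisfy $|s_k-t|\le4\le\tau$. If $\chi(t-\tau)=0$, then $\chi(s_k)=0$ for all of them, so their waves vanish. At time $t$ we also have $\tilde\kk=\kk$ and $\bar p=p$, and \eqref{eq:new} gives $U^B=U$.

(d) The cells present at a time $t\le t_*-\tau$ have $s_k\le t_*$, so they use the position $\sigma=0$. Their frozen values, amplitudes and shifts are determined by the restriction of $U$ to $\{t\le t_*\}$, and the formulas \eqref{eq:prepare} and \eqref{eq:new} are pointwise.

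(e) The sum $\sum_JE_J$ has spatial mean zero by Proposition~\ref{prop:wave}. The third component of \eqref{eq:cancel} then shows that $\av{|\mathring W|^2}$ equals $2\av{\tilde\kk}$ up to an error $\lsm1/n$. When $\chi(t)=1$ we have $\tilde\kk\ge K-1\ge1$. At the given time, all waves for $B$ use $\sigma=1$ and all waves for $B'$ use $\sigma=0$, so the two fields $\mathring W$ are nowhere both nonzero. Hence $\av{|v^B-v^{B'}|^2}$ equals $4\av{\tilde\kk}\ge4$ up to an error $\lsm1/n$. It is at least $1$ if $N\ge C$ and $C$ is large. In the original units this is (e), and the Main Lemma is proved.\qed

\section{Proof of the main theorems}\label{sec:thms}

\subsection{An approximation theorem}
\begin{thm}\label{thm:approx}
Let $d\ge3$ and $0\le\alpha<1/7$. Let $U$ be a flow on $I\times\T^d$ with levels $(\Xi,a)$ and dissipation $\mu$. Let $-\infty<t_0<t_1\le\infty$ be such that $I\cap(t_0,t_1)$ has nonempty interior. If $t_1<\infty$, assume that the errors of $U$ vanish for $t>t_1$, and let $t_2\in(t_1,\infty)$.

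Then there are weak solutions $(v_\beta,p_\beta)_{\beta\in2^\N}$ of \eqref{eq:euler} on $I\times\T^d$, with $v_\beta$ and $p_\beta-p$ in $C^\alpha_{t,x}$, that have the following properties.
\begin{enumerate}
\item They coincide for $t\le t_0$.
\item The map $\beta\mapsto v_\beta$ is a homeomorphism onto its image in $C^\alpha_{t,x}$, and the image has infinite Hausdorff dimension in $C_tL^2_x$.
\item $|v_\beta-v|\le2Ca$ and $|p_\beta-p|\le2Ca^2$, where $C$ is the constant of Lemma~\ref{lem:main}.
\item If $t_1=\infty$, they all have dissipation $\mu$.
\item If $t_1<\infty$, they equal $(v,p)$ for $t\ge t_2$, and they all have dissipation $\mu+\nu(t)$. Here $\nu\ge0$ is continuous, vanishes outside $(t_1,t_2)$, and is positive on a nonempty open interval.
\end{enumerate}
\end{thm}

\begin{rem}
This covers the Approximation Theorem of \cite{Is}, whose support assertion we read as a statement about $(v_\beta-v,p_\beta-p)$. A flow as in that theorem has levels $(\Xi,a)$ with $a\lsm E_0^{1/2}$, and one takes for $t_0$ and $t_1$ the right endpoints of the two subintervals given there.
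\end{rem}

\begin{proof}
\emph{Parameters.} Since $7\alpha<1$, we can fix $N\ge8C^2$ such that
\begin{equation}\label{eq:N}
(C/N)(CN^7)^\alpha<1 .
\end{equation}
For $q\ge0$ put $\Xi_q=(CN^7)^q\,\Xi$, $a_q=(C/N)^qa$ and $\tau_q=(\Xi_qa_q)^{-1}$, so that $\tau_q\le2^{-q}\tau_0$. By increasing $\Xi$ we may assume that $\Xi\ge1$ and that $\tau_0$ is as small as we wish.

If $t_1=\infty$, let $\chi_q\equiv1$. Otherwise put $h_q=2^{-q-2}(t_2-t_1)$, $T_0=t_1$ and $T_{q+1}=T_q+2h_q$, so that $T_q$ increases to $t_2$. Let $\chi_q$ be a smooth function equal to $1$ for $t\le T_q$ and to $0$ for $t\ge T_q+h_q$, with $-2/h_q\le\chi_q'<0$ in between. We take $2\tau_0\le h_0$, so that $2\tau_q\le h_q$ and $|\chi_q'|\le1/\tau_q$.

Fix a compact interval $\Lambda\subseteq I\cap(t_0,t_1)$ of positive length. We take $2\tau_0<|\Lambda|$ and $t_0+2\tau_0<\min\Lambda$. For each $q$, choose disjoint open intervals $\Lambda_{q,0},\dots,\Lambda_{q,q}\subseteq\Lambda$ of length $|\Lambda|/(q+1)>2\tau_q$.

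\emph{The iteration.} Identify $2^\N$ with the space of triangular arrays $\beta=(\beta_{q,i})_{0\le i\le q}$ of zeros and ones, with the product topology. Set $U_{\beta,0}=U$. Obtain $U_{\beta,q+1}$ from $U_{\beta,q}$ by the Main Lemma, with the parameters $\Xi_q,a_q,N,\chi_q$ and with
\[
t_*=t_0+2^{1-q}\tau_0,\qquad B=\bigcup\{\Lambda_{q,i}:\beta_{q,i}=1\}.
\]
By (a), $U_{\beta,q}$ has levels $(\Xi_q,a_q)$. If $t_1<\infty$, then (c) shows inductively that $U_{\beta,q}=U$ for $t>T_q$, so the errors vanish wherever $\chi_q<1$. The Main Lemma thus applies at every step. By (d) and induction, $U_{\beta,q}$ is independent of $\beta$ for $t\le t_0+2^{1-q}\tau_0$. Note also that $U_{\beta,q}$ depends only on the rows $0,\dots,q-1$ of $\beta$.

\emph{Convergence.} By (b), the pairs $(v_{\beta,q},p_{\beta,q})$ converge uniformly to a limit $(v_\beta,p_\beta)$ with properties 1 and 3. The errors tend to zero uniformly, and the series $\nu=-K\sum_qa_q^2\chi_q'$ converges uniformly. Passing to the limit in \eqref{eq:ER}, we find that $(v_\beta,p_\beta)$ solves \eqref{eq:euler} with dissipation $\mu+\nu$. Properties 4 and 5 follow.

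\emph{Regularity.} In this paragraph $A$ denotes constants independent of $q$ and $\beta$. The velocities are uniformly bounded and $\pr_t=D_t-v_{\beta,q}\cdot\nb$, so the levels give $|\nb_{t,x}(v_{\beta,q},p_{\beta,q})|\le A\,\Xi_qa_q$. The increment of $(v_{\beta,q},p_{\beta,q})$ from $q$ to $q+1$ is therefore bounded by $Aa_q$, and its space-time gradient by $A\,\Xi_{q+1}a_q$. By interpolation its $C^\alpha_{t,x}$ norm is at most $Aa_q\Xi_{q+1}^\alpha$, which is summable by \eqref{eq:N}. Hence $v_\beta$ and $p_\beta-p$ lie in $C^\alpha_{t,x}$. The map $\beta\mapsto v_\beta\in C^\alpha_{t,x}$ is a uniform limit of locally constant maps, so it is continuous.

\emph{Separation.} Suppose that $\beta$ and $\beta'$ first differ in row $q$, say at the entry $(q,i)$. Then $U_{\beta,q}=U_{\beta',q}$, and (e) applies at the midpoint of $\Lambda_{q,i}$. Using (b) for the later steps, we get
\begin{equation}\label{eq:separate}
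\|v_\beta-v_{\beta'}\|_{C_tL^2_x}\ge a_q-2C\sum_{q'>q}a_{q'}\ge a_q-\frac{4C^2}{N}a_q\ge\frac{a_q}2 .
\end{equation}
Thus $\beta\mapsto v_\beta$ is a continuous injection of a compact space, and hence a homeomorphism onto its image.

\emph{Dimension.} Give the image the probability measure induced by independent fair choices of the $\beta_{q,i}$. Points have measure zero. Consider a subset of the image whose diameter $\delta$ in $C_tL^2_x$ satisfies $a_{q+1}/2\le\delta<a_q/2$. By \eqref{eq:separate} its members share the rows $0,\dots,q$, so it lies in a set of measure $2^{-(q+1)(q+2)/2}$. Since $a_q$ decays only geometrically, for each $s>0$ this measure is at most $A_s\delta^s$, with $A_s$ independent of $q$. Every countable cover by sets of diameters $\delta_i<a_0/2$ therefore satisfies $\sum_i\delta_i^s\ge1/A_s$. The Hausdorff dimension is at least $s$ for every $s$, which completes the proof of property 2.
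\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:dissip} and \ref{thm:equal}]
Apply Theorem~\ref{thm:approx} to the zero flow with $\Xi=a=1$. For Theorem~\ref{thm:dissip} take $I=[0,\infty)$ and $(t_0,t_1,t_2)=(1,2,3)$. For Theorem~\ref{thm:equal} take $I=\R$, $t_0=1$ and $t_1=\infty$.
\end{proof}

\subsection{Density of wild initial data}
We use the classical local existence theorem \cite{EM}: for every smooth, divergence free field $u_0$ on $\T^d$ there are $T>0$ and a smooth solution $(v,p)$ of \eqref{eq:euler} on $[-T,T]\times\T^d$ with $v(0)=u_0$.

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Smooth divergence free fields are uniformly dense among the continuous ones, so it suffices to approximate a smooth $u_0$. Let $(v,p)$ be as above and let $a>0$. Then $(v,p,0,0,0)$ is a flow with zero dissipation on $I=(-T,T)$, and it has levels $(\Xi,a)$ if $\Xi$ is large. Apply Theorem~\ref{thm:approx} with $t_0=T/2$ and $t_1=\infty$. We obtain uncountably many solutions of class $C^\alpha_{t,x}(I\times\T^d)$ that satisfy the local energy equality and take a common value $v_0$ at time $0$. Finally $|v_0-u_0|\le2Ca$, and $a$ is arbitrary.
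\end{proof}

\end{document}
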